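\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\oh}{\overline{\eta}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\large\bf Exponential Decay and Localization\\ throughout the Slow Growth Phase of Linear Systems}

\medskip
Claude. Autonomous unpublished manuscript
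\end{center}

\begin{abstract}
We study the continuous-time linear systems on $\zd$ considered by Nagahata and Yoshida, among them the binary contact path process and the potlatch process. We prove that if the normalized total population tends to zero, then it does so exponentially fast. We deduce that strong localization holds on the event of survival in the whole slow growth phase. Under a logarithmic moment condition, it holds during a positive fraction of the time. As part of the proof, we show that growth is regular at the second moment threshold in every dimension $d\ge3$. It follows that, for every $d\ge3$, the binary contact path process has an interval of parameters in which it survives but grows slowly. This answers a question of Nagahata and Yoshida.
\end{abstract}

\tableofcontents

\section{Introduction}
For $x\in\mathbb{R}^d$, let $|x|$ be the $\ell^1$-norm. For functions $f,g$ on $\zd$, we put $|f|=\sum_x|f_x|$, $\langle f,g\rangle=\sum_xf_xg_x$ and $\|f\|^2=\langle f,f\rangle$. The convolution is $f*g$, and $\delta_x$ is the indicator function of the site $x$. We abbreviate $E[X\one_A]$ as $E[X;A]$. The letters $c,C$ stand for positive, finite, non-random constants whose values may change from line to line.

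\medskip
A linear system \cite[Chapter IX]{Lig85} is a population $\eta_t=(\eta_{t,x})_{x\in\zd}$, $\eta_{t,x}\ge0$, which evolves by local random linear maps. In the class treated here, every site has a Poisson clock. When the clock at $z$ rings, the population at $z$ is removed, and $K_y$ times that amount is placed at $z+y$ for each $y$, where $K$ is a fresh copy of a given random vector. The ratio $|\eta_t|/E|\eta_t|$ is a martingale, and its limit distinguishes two phases:
\begin{description}
\item[i)] the \emph{regular growth phase}, where the limit is positive with positive probability;
\item[ii)] the \emph{slow growth phase}, where the limit vanishes almost surely.
\end{description}
The phases are reflected in the shape of the normalized population
\begin{equation}
\rho_{t,x}=\frac{\eta_{t,x}}{|\eta_t|}\ \text{ if }|\eta_t|>0,\qquad \rho_{t,x}=0\ \text{ otherwise.}
\end{equation}
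Nagahata and Yoshida proved a central limit theorem for $\rho_t$ under a second moment condition \cite{NY09}. In \cite{NY10} they showed that, in case (ii), $\int_0^\infty\|\rho_t\|^2dt$ diverges on the event of survival. They also showed that $\|\rho_t\|^2$ spends an infinite time above a positive constant, provided that $d\le2$ or that the second moment condition fails strictly. Their results give no rate for this localization. Nor do they give a rate for the decay of the martingale, except when $d=1$ or $K$ is sufficiently random.

The present paper supplies these rates and removes the extra hypothesis. We show that slow growth is always exponentially slow (Theorem \ref{T:exp}). We then prove strong localization in the whole slow growth phase, with positive density in time under a mild moment condition (Theorem \ref{T:loc}). Both results depend on settling the borderline case of the second moment condition, which turns out to belong to the regular growth phase (Theorem \ref{T:crit}).

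The closest earlier results concern directed polymers in random environment. There, Junk and Lacoin \cite{JL24,JL25} proved that strong disorder implies exponential decay of the partition function, and our proof of Theorem \ref{T:exp} follows their strategy. Linear systems raise two further difficulties. First, Junk and Lacoin work strictly beyond the $L^2$-threshold. They rely on results for pinning models \cite{BS10,BT10} to cover the threshold itself, and these results do not apply to a general vector $K$. Second, polymer weights are positive, and the logarithm of the partition function is comparable to the accumulated overlap \cite{CH02,CSY03}. In a linear system, one update can destroy an arbitrarily large proportion of the population. So exponential decay does not by itself give a lower bound on the overlap.

\subsection{The model}
Let $K=(K_x)_{x\in\zd}$ be a random vector with law $\nu$ and mean $k=(E[K_x])_{x\in\zd}$. As in \cite{NY10}, we assume throughout that, for some constants $b_K,r_K$,
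\begin{gather}
0\le K_x\le b_K\one\{|x|\le r_K\}\quad\text{a.s.},\label{bdd}\\
\{x\,;\,k_x>0\}\text{ spans }\mathbb{R}^d,\qquad \sigma^2:=E[(|K|-1)^2]>0.\label{nondeg}
\end{gather}
Each site $z$ is \emph{updated} at the times of a rate one Poisson process, and each update carries a \emph{mark} $\xi$ with law $\nu$. All clocks and marks are independent. An update at $(t,z)$ with mark $\xi$ acts by
\begin{equation}\label{update}
\eta_{t,x}=\eta_{t-,x}+(\xi-\delta_0)_{x-z}\,\eta_{t-,z},\qquad x\in\zd.
\end{equation}
We take $\eta_0=\delta_0$ unless another initial configuration is specified. \emph{Survival} is the event that $|\eta_t|>0$ for all $t$. The two standard examples are the following.

\medskip\noindent$\bullet$ {\bf The binary contact path process (BCPP)} \cite{Gri83}: Given $\lambda>0$, let $K=0$ with probability $1/(2d\lambda+1)$, and let $K=\delta_0+\delta_y$ with probability $\lambda/(2d\lambda+1)$ for each $y$ with $|y|=1$. Up to a linear time change, the support of $\eta_t$ is the contact process with infection rate $\lambda$ per edge. We write $\lambda_c$ for its critical value.

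\medskip\noindent$\bullet$ {\bf The potlatch process} \cite{HL81}: Here $K=\Theta k$, where $\Theta\ge0$ is a bounded, non-constant random variable with mean one.

\subsection{The regular and slow growth phases}
We set $\oh_t=e^{-(|k|-1)t}\eta_t$ and recall the following from \cite[Chapter IX]{Lig85}; see also \cite[Section 1.2]{NY10}.
\begin{proposition}\label{P:known}
\begin{description}
\item[a)] $|\oh_t|$ is a martingale. Either it is uniformly integrable (regular growth), or it tends to zero a.s.\ (slow growth).
\item[b)] Growth is slow if $d=1,2$.
\end{description}
\end{proposition}
To describe the second moment condition, let $(S_t)$ be the random walk started at $0$ with generator
\[
L_Sf(x)=\tfrac12\sum_y(k_{x-y}+k_{y-x})(f(y)-f(x)).
\]
For $\alpha\ge0$, let $G_\alpha(x)=\int_0^\infty e^{-\alpha t}P(S_t=x)dt$, and write $G=G_0$. We define
\begin{equation}\label{gamma}
\beta_{x,y}=E[(K-\delta_0)_x(K-\delta_0)_y],\qquad
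\gamma=\begin{cases}\sum_{x,y}G(x-y)\beta_{x,y}&\text{if }d\ge3,\\ \infty&\text{if }d=1,2.\end{cases}
\end{equation}
It is known that $\gamma<2$ implies regular growth \cite[Remark 2 after Theorem 1.3.2]{NY10}.

\subsection{Results}
Our first result excludes any subexponential decay of the martingale.
\begin{theorem}\label{T:exp}
In the slow growth phase, there are constants $c,C$ such that
\begin{equation}\label{expdecay}
E\big[|\oh_t|^{1/2}\big]\le Ce^{-ct}\quad\text{for all }t\ge0,
\end{equation}
and, almost surely, $|\oh_t|\le e^{-ct}$ for all large $t$.
\end{theorem}
Almost sure exponential decay was known for $d=1$, and when $\sum_xE[K_x\ln K_x]>|k|-1$ \cite[Proposition 1.2.2]{NY10}. For discrete-time models in $d=2$, it is due to Lacoin \cite{La10} and Bertin \cite{Ber}.

\medskip
Localization is measured by the \emph{replica overlap} $\cR_t=\|\rho_t\|^2$, which lies between $(\max_x\rho_{t,x})^2$ and $\max_x\rho_{t,x}$. In the regular growth phase, $\int_0^\infty\cR_tdt<\infty$ a.s.\ \cite[Theorem 1.3.1]{NY10}. In the opposite direction, \cite[Theorem 1.3.2]{NY10} states that slow growth together with $\gamma>2$ implies
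\begin{equation}\label{NYloc}
\int_0^\infty\one\{\cR_s\ge c\}ds=\infty\quad\text{a.s.\ on survival, for some }c>0.
\end{equation}
We strengthen this as follows.
\begin{theorem}\label{T:loc}
In the slow growth phase, there is a constant $c>0$ with the following properties.
\begin{description}
\item[a)] Almost surely on survival,
\[
\liminf_{t\to\infty}\frac{\ln t}{t}\int_0^t\one\{\cR_s\ge c\}ds\ge c.
\]
\item[b)] Suppose in addition that
\begin{equation}\label{log}
E\big[\,|\ln K_x|\,;\,K_x>0\big]<\infty\quad\text{for every }x.
\end{equation}
Then, almost surely on survival,
\begin{equation}\label{density}
\liminf_{t\to\infty}\frac1t\int_0^t\one\{\cR_s\ge c\}ds\ge c.
\end{equation}
\end{description}
\end{theorem}
No assumption on $\gamma$ appears in these theorems, because of the next one.
\begin{theorem}\label{T:crit}
If $d\ge3$ and $\gamma\le2$, then $\sup_tE[|\oh_t|^q]<\infty$ for some $q>1$. In particular, growth is regular.
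\end{theorem}
The new case is $\gamma=2$. Its proof uses the description of the size-biased law by a marked path, as in \cite{Bir04}. For $d=3$ the problem is then of the same nature as marginal disorder relevance for pinning models \cite{GLT10,BT10,BS11}, and the kernel of our test variable is borrowed from \cite{GLT10}. We replace the coarse graining of those papers by an entropy estimate.

\begin{corollary}\label{C:bcpp}
\begin{description}
\item[a)] Among the laws $\nu$ satisfying \eqref{bdd} and \eqref{nondeg} with given $b_K,r_K$, those with slow growth form an open set for the weak topology.
\item[b)] Consider BCPP with $d\ge3$, and let $\pi_d$ be the return probability of the simple random walk. There is a number $\lambda_*$ with
\[
\lambda_c<\lambda_*\le\frac1{2d(1-2\pi_d)}
\]
such that growth is regular if and only if $\lambda\ge\lambda_*$. For $\lambda\in(\lambda_c,\lambda_*)$, the process survives with positive probability, and \eqref{expdecay} and \eqref{density} hold.
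\end{description}
\end{corollary}

\noindent{\bf Remarks: 1)} Suppose that survival has positive probability. Then slow growth, \eqref{expdecay} and \eqref{NYloc} are equivalent. Under \eqref{log}, they are also equivalent to \eqref{density}.

\noindent{\bf 2)} Condition \eqref{log} only restricts very small positive entries of $K$, and zero entries are allowed. It holds for BCPP, and for the potlatch process if $E[|\ln\Theta|;\Theta>0]<\infty$. We have not proved \eqref{density} without it.

\noindent{\bf 3)} Whether BCPP with $d\ge3$ can survive in the slow growth phase was left open in \cite[Remark 1 after Proposition 1.2.2]{NY10}. Lacoin \cite{La12} found such an intermediate phase for sufficiently spread-out oriented percolation with $d\ge5$, and conjectured that it exists for all lattice models of oriented percolation with $d\ge3$. Corollary \ref{C:bcpp}(b) proves the counterpart of this conjecture for the contact process.

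\subsection{SDE and path descriptions of the process}
The updates at $z$ form a Poisson random measure $N^z(ds\,d\xi)$ with intensity $ds\,\nu(d\xi)$. Let $\widetilde N^z$ be the compensated measure, and let $(\cF_t)$ be the filtration generated by all the updates. By \eqref{update},
\begin{equation}\label{sde}
d\oh_{t,x}=\big((k*\oh_t)_x-|k|\oh_{t,x}\big)dt+\sum_z\int(\xi-\delta_0)_{x-z}\,\oh_{t-,z}\widetilde N^z(dt\,d\xi).
\end{equation}
For each $p\ge1$, the generator maps $|\eta|^p$ to a function bounded by $C|\eta|^p$. Hence $\sup_{s\le t}|\eta_s|$ has moments of all orders. Also, $E[\oh_{t,\cdot}]$ is the distribution at time $t$ of the random walk with jump rates $k$, so that
\begin{equation}\label{tail}
\sum_xe^{|x|}E[\oh_{t,x}]\le e^{C_0t}\quad\text{for some constant }C_0.
\end{equation}
Let $\oh^{s,x}_t$, $t\ge s$, be the normalized process started from $\delta_x$ at time $s$ and driven by the same updates. By linearity,
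\begin{equation}\label{flow}
\oh_{t,y}=\sum_x\oh_{s,x}\,\oh^{s,x}_{t,y},\qquad s\le t.
\end{equation}

A \emph{path} $X$ starts at $0$ and waits until the site it occupies is updated. It then makes a step $x$ with $|x|\le r_K$, possibly $x=0$, and collects the factor $\xi_x$, where $\xi$ is the mark of the update. It continues in the same way. Its \emph{weight} is the product of the collected factors, and $n(X)$ is their number. Iterating \eqref{update}, we see that $\eta_{t,y}$ is the total weight of the paths of duration $t$ which end at $y$. Let $N_0=\#\{x\,;\,|x|\le r_K\}$. Summing over the paths of duration $t$, we have
\begin{equation}\label{count}
E\sum_X\theta^{n(X)}=e^{(\theta N_0-1)t},\qquad\theta>0,
\end{equation}
since this is the mean population for $K_x=\theta\one\{|x|\le r_K\}$. Taking $\theta=e$ and using the Borel--Cantelli lemma, we find that, almost surely, for all large integers $t$,
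\begin{equation}\label{speed}
n(X)\le eN_0t\ \text{ for all paths of duration }t,\qquad\text{and hence}\qquad\#\supp\eta_t\le t^{d+1}.
\end{equation}

\section{Proofs}
We use the notation
\[
W_t=|\oh_t|,\qquad a_q(t)=\sum_xE[\oh_{t,x}^{\,q}],\qquad B=\max(1,N_0b_K).
\]
Note that $W_t\le BW_{t-}$. By \eqref{flow} and independence,
\begin{equation}\label{mult}
a_{1/2}(s+t)\le a_{1/2}(s)a_{1/2}(t),\qquad a_q(s+t)\ge a_q(s)a_q(t)\quad(q\ge1).
\end{equation}

\subsection{A second moment estimate}
The quadratic form below goes back to Carmona and Hu \cite{CH06}. In \cite{NY10} it is evaluated at $\rho_t$. We evaluate it at $\oh_t$, which produces no error terms.
\begin{lemma}\label{L:var}
Let $\eta_0$ have finite support.
\begin{description}
\item[a)] If $\gamma>2$, there is a constant $C_1$, independent of $\eta_0$, such that for all bounded stopping times $\tau$,
\[
E[(W_\tau-W_0)^2]\le C_1E[\|\oh_\tau\|^2].
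\]
\item[b)] If $\gamma<2$, then $\sup_tE[W_t^2]<\infty$.
\end{description}
\end{lemma}
\pf Put $\gamma_\alpha=\sum_{x,y}G_\alpha(x-y)\beta_{x,y}$. Then $\gamma_\alpha\to\gamma$ as $\alpha\searrow0$. This is clear for $d\ge3$. For $d\le2$, we write
\[
\gamma_\alpha=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{E\big[|\sum_xK_xe^{{\bf i}x\cdot\theta}-1|^2\big]}{\alpha+\sum_xk_x(1-\cos x\cdot\theta)}\,d\theta.
\]
The numerator is continuous and equals $\sigma^2$ at $\theta=0$, and the denominator is at most $\alpha+C|\theta|^2$. Thus $\gamma_\alpha\to\infty$.

Let $\mathcal S_t=\langle G_\alpha*\oh_t,\oh_t\rangle\ge0$, where $\alpha=0$ is allowed if $d\ge3$. Since $L_SG_\alpha=\alpha G_\alpha-\delta_0$, It\^o's formula and \eqref{sde} give
\begin{align}
E[(W_\tau-W_0)^2]&=\sigma^2E\int_0^\tau\|\oh_s\|^2ds,\tag{1}\\
E[\mathcal S_\tau]&=\mathcal S_0+E\int_0^\tau\big(2\alpha\mathcal S_s+(\gamma_\alpha-2)\|\oh_s\|^2\big)ds.\tag{2}
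\end{align}
For (a), fix $\alpha>0$ with $\gamma_\alpha>2$. Young's inequality gives $\mathcal S_\tau\le\alpha^{-1}\|\oh_\tau\|^2$, so (1) and (2) prove the claim with $C_1=\sigma^2/(\alpha(\gamma_\alpha-2))$. For (b), we take $\alpha=0$ in (2) and get $(2-\gamma)E\int_0^\infty\|\oh_s\|^2ds\le\mathcal S_0$. We conclude by (1). \done

Theorem \ref{T:crit} is proved in sections \ref{s:crit}--\ref{s:ent}, independently of sections \ref{s:exp}--\ref{s:win}. It shows that slow growth implies $\gamma>2$. We may therefore use Lemma \ref{L:var}(a) in the whole slow growth phase.

\subsection{Proof of Theorem \ref{T:exp}}\label{s:exp}
The two lemmas of this section are the counterparts of the two main steps of \cite{JL24}. Let
\[
T_v=\inf\{t\ge0\,;\,\max_x\oh_{t,x}\ge v\}.
\]
\begin{lemma}\label{L:peak}
In the slow growth phase, $P(T_v<\infty)\ge c/v$ for all $v\ge1$.
\end{lemma}
\pf Let $u=2C_1v+1$ and $\tau=\inf\{t\,;\,W_t\ge u\}$. The martingale $W_{t\wedge\tau}$ is bounded by $Bu$. By slow growth, it converges to $W_\tau\one\{\tau<\infty\}$. Therefore $E[W_\tau;\tau<\infty]=1$ and
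\[
\lim_{t\to\infty}E[(W_{t\wedge\tau}-1)^2]=E[W_\tau^2;\tau<\infty]-1\ge u-1=2C_1v.
\]
On the other hand, $\|\oh_{t\wedge\tau}\|^2\le vW_{t\wedge\tau}+(Bu)^2\one\{T_v<\infty\}$. Lemma \ref{L:var}(a) now gives $2v\le v+(Bu)^2P(T_v<\infty)$. \done

\begin{lemma}\label{L:finite}
In the slow growth phase, $a_{1/2}(n)<1$ for some integer $n\ge1$.
\end{lemma}
\pf Let $\eps=1/(12d)$. By Lemma \ref{L:peak}, we can fix $v>1$ and an integer $\ell\ge1$ such that $P(T_v\le\ell)\ge v^{-1-\eps}$. For a large integer $j$, we set
\[
u=v^j,\quad L=j\ell,\quad m=\lceil u^{2\eps}\rceil,\quad n=mL,\quad \mathbb B=\{x\in\zd\,;\,|x|\le(C_0+1)n\}.
\]
Then $u^{2\eps}\le n\le u^{3\eps}$ and $\#\mathbb B\le Cu^{1/4}$.

At time $T_v$, restart the process from a site which attains the maximum, and repeat this $j$ times. By \eqref{flow} and the strong Markov property, $P(T_u\le L)\ge u^{-1-\eps}$. Consider the events
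\[
A_{i,x}=\Big\{\sup_{iL\le t\le(i+1)L}|\oh^{iL,x}_t|\ge u\Big\},\qquad A=\bigcup_{0\le i<m}\ \bigcup_{x\in\mathbb B}A_{i,x}.
\]
Doob's inequality and optional stopping give, respectively,
\begin{gather}
P(A)\le m\,\#\mathbb B/u\le Cu^{-7/12},\tag{1}\\
E[W_L;A_{0,0}]\ge E[W_{T_u};T_u\le L]\ge u^{-\eps}.\tag{2}
\end{gather}
We decompose $W_n$ by \eqref{flow} at the times $iL$. With $x_0=0$,
\[
W_n\one_{A^c}\le\sum_{x_1,\dots,x_m}\prod_{i<m}\oh^{iL,x_i}_{(i+1)L,x_{i+1}}\one_{A_{i,x_i}^c}+\sum_{i<m}\sum_{x\notin\mathbb B}\oh_{iL,x}|\oh^{iL,x}_n|.
\]
Distinct time blocks are independent. So (2) and \eqref{tail} imply
\begin{equation}
E[W_n;A^c]\le(1-u^{-\eps})^m+me^{-n}\le\exp(-u^\eps)+me^{-n}.\tag{3}
\end{equation}
By the Schwarz inequality, $E[W_n^{1/2}]\le P(A)^{1/2}+E[W_n;A^c]^{1/2}$. We use $\oh_{n,x}\le W_n$ for $x\in\mathbb B$, and Jensen's inequality with \eqref{tail} for $x\notin\mathbb B$. This gives
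\[
a_{1/2}(n)\le\#\mathbb B\,\Big(P(A)^{1/2}+E[W_n;A^c]^{1/2}\Big)+\sum_{x\notin\mathbb B}e^{(C_0n-|x|)/2}.
\]
By (1) and (3), the right-hand side tends to zero as $j\to\infty$. \done

\noindent{\it Proof of Theorem \ref{T:exp}:} We use the finite size argument of Comets and Vargas \cite{CV06}. Take $n$ from Lemma \ref{L:finite}. Since $W_t^{1/2}$ is a supermartingale, \eqref{mult} yields
\begin{equation}\label{fs}
E[W_t^{1/2}]\le a_{1/2}(n\lfloor t/n\rfloor)\le a_{1/2}(n)^{\lfloor t/n\rfloor}.
\end{equation}
This proves \eqref{expdecay}. The maximal inequality then gives $P(\sup_{t\ge j}W_t>e^{-c(j+1)})\le Ce^{-cj/2}$, and the Borel--Cantelli lemma completes the proof. \done

\subsection{Proof of Theorem \ref{T:loc}}
We may assume that survival has positive probability. The theorem will follow from an estimate which is uniform in the initial configuration.
\begin{lemma}\label{L:win}
Suppose that growth is slow and that survival has positive probability. There are constants $\delta,c_1,n_1>0$ such that the following holds for all integers $n\ge n_1$ and all $\eta_0$ with $1\le\#\supp\eta_0\le e^{c_1n}$.
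\begin{description}
\item[a)] $E\int_0^{n+1}\one\{\cR_s\ge\delta\}ds\ge c_1$.
\item[b)] Under \eqref{log}, $E\int_0^{n+1}\one\{\cR_s\ge\delta\}ds\ge c_1n$.
\end{description}
\end{lemma}
{\it Proof of Theorem \ref{T:loc}:} Let $t_1=2$ and $t_{i+1}=t_i+m_i+1$, where $m_i=\lceil(d+1)c_1^{-1}\ln t_i\rceil$. Then $t_i$ is of order $i\ln i$, and $t_{i+1}/t_i\to1$. Put
\[
J_i=\int_{t_i}^{t_{i+1}}\one\{\cR_s\ge\delta\}ds.
\]
Since $0\le J_i\le C\ln(i+1)$, the strong law for martingales gives
\[
\sum_{i\le I}\big(J_i-E[J_i\,|\,\cF_{t_i}]\big)=o(I)\quad\text{a.s.}
\]
On survival, \eqref{speed} shows that $1\le\#\supp\eta_{t_i}\le e^{c_1m_i}$ for all large $i$. For these $i$, the Markov property and Lemma \ref{L:win} give $E[J_i\,|\,\cF_{t_i}]\ge c_1$. Hence $\sum_{i\le I}J_i\ge(c_1-o(1))I$, which proves (a). Under \eqref{log} they give $E[J_i\,|\,\cF_{t_i}]\ge c_1m_i$. Hence $\sum_{i\le I}J_i\ge(c_1-o(1))t_{I+1}$, which proves (b). \done

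\subsection{Proof of Lemma \ref{L:win}}\label{s:win}
We normalize $W_0=1$ and begin with two observations. First, let $c$ be the constant in \eqref{expdecay}, and set $c_2=c/2$. If $\#\supp\eta_0\le e^{c_2n}$, then \eqref{flow} and \eqref{expdecay} give $E[W_n^{1/2}]\le Ce^{-c_2n}$. Thus, uniformly in such $\eta_0$,
\begin{equation}\label{drop}
P(W_n>e^{-c_2n})\le Ce^{-c_2n/2}.
\end{equation}
Second, for each $\delta_1>0$ there is $\delta>0$ such that, for every bounded stopping time $\tau$,
\begin{equation}\label{persist}
P\big(\cR_s\ge\delta\text{ for all }s\in[\tau,\tau+1]\,\big|\,\cF_\tau\big)\ge\frac1{2e}\quad\text{on }\{\cR_\tau\ge\delta_1\}.
\end{equation}
To see this, choose $z$ with $\rho_{\tau,z}\ge\delta_1$. With conditional probability $1/e$, the site $z$ is not updated in $(\tau,\tau+1]$. In that case $\oh_{s,z}\ge e^{-|k|}\oh_{\tau,z}$ on this interval. By Doob's inequality, $W_s$ exceeds $2eW_\tau$ on this interval with conditional probability at most $1/(2e)$. So \eqref{persist} holds with $\delta=(\delta_1e^{-|k|}/(2e))^2$.

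\medskip\noindent{\it Proof of part (a):} Let $\tau=n\wedge\inf\{t\,;\,W_t\notin(\frac12,2)\}$. For large $n$, \eqref{drop} shows that $|W_\tau-1|\ge\frac12$ with probability at least $\frac12$. Since $W_\tau\le2B$, Lemma \ref{L:var}(a) gives
\[
\tfrac18\le C_1E[\|\oh_\tau\|^2]\le4B^2C_1E[\cR_\tau].
\]
As $\cR_\tau\le1$, we get $P(\cR_\tau\ge\delta_1)\ge\delta_1$ with $\delta_1=1/(64B^2C_1)$. Now apply \eqref{persist}. \done

\noindent{\it Proof of part (b):} We replace $W_j$ by a weighted population which cannot drop abruptly. The weights depend on the future. For a constant $\Lambda>0$ and integers $j,M\ge0$, define
\[
\psi^M_{j,x}=\max_{x_0=x,\,x_1,\dots,x_M}\ \min_{0\le m\le M}\ e^{\Lambda m}\prod_{i<m}\oh^{\,j+i,x_i}_{j+i+1,x_{i+1}},\qquad\psi_{j,x}=\lim_{M\to\infty}\psi^M_{j,x}\in[0,1].
\]
The limit is monotone. The field $(\psi_{j,x})_x$ is independent of $\cF_j$, and $\overline\psi=E[\psi_{j,x}]$ does not depend on $(j,x)$. Dropping the term $m=0$ from the minimum and letting $M\to\infty$, we obtain
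\begin{equation}
\psi_{j,x}\le e^\Lambda\psi'_{j,x},\qquad\text{where }\psi'_{j,x}=\sum_y\oh^{j,x}_{j+1,y}\psi_{j+1,y}.\tag{1}
\end{equation}
Note that $E[\psi'_{j,x}]=\overline\psi$ as well. We claim that
\begin{equation}
\overline\psi>0\quad\text{if $\Lambda$ is large enough.}\tag{2}
\end{equation}
Let $\mathcal G$ be the $\sigma$-field generated by the times and sites of the updates and by the supports of their marks. Whether a path has positive weight is determined by $\mathcal G$. Suppose that the process started from $\delta_0$ survives. By K\"onig's lemma, there is an infinite path all of whose factors are positive. We choose it $\mathcal G$-measurably, by always taking the lexicographically first step which admits such a continuation.

Given $\mathcal G$, the factors of this path are independent. Each has the law of $K_x$ given $\supp K=F$, for one of finitely many pairs $x\in F$. By \eqref{log}, the logarithm is integrable under each of these laws. The strong law of large numbers and \eqref{speed} then show that the weight of the path up to time $m$ is at least $e^{-Cm}$ for all large $m$, with a non-random $C$. Taking for $x_i$ the position of the path at time $i$, we see that $\psi_{0,0}>0$ a.s.\ on survival if $\Lambda\ge C+|k|$. This proves (2), and we fix such a $\Lambda$.

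Now let
\[
Z_j=\sum_x\oh_{j,x}\psi_{j,x}\le W_j.
\]
By \eqref{flow}, $Z_{j+1}=\sum_x\oh_{j,x}\psi'_{j,x}$, so (1) gives $Z_j\le e^\Lambda Z_{j+1}$. We set $D_j=\ln^+(Z_j/Z_{j+1})$ if $Z_j>0$, and $D_j=0$ otherwise. Then $0\le D_j\le\Lambda$.

Since $Z_0\le1$ and $E[Z_0]=\overline\psi$, we have $P(Z_0\ge\overline\psi/2)\ge\overline\psi/2$. On the event $\{Z_0\ge\overline\psi/2,\ W_n\le e^{-c_2n}\}$, all the $Z_j$ are positive and
\[
\sum_{j<n}D_j\ge\ln(Z_0/Z_n)\ge c_2n+\ln(\overline\psi/2).
\]
By \eqref{drop}, there is thus a constant $c_3>0$ such that, for large $n$ and uniformly in $\eta_0$,
\begin{equation}
\sum_{j<n}E[D_j]\ge2c_3n.\tag{3}
\end{equation}

We next show that $D_j$ is small when the population is spread out. Let $(\chi_x)_x$ be either of the fields $(\psi_{0,x})_x$, $(\psi'_{0,x})_x$. Then, uniformly over non-random probability vectors $\rho$,
\begin{equation}
E\Big|\sum_x\rho_x\chi_x-\overline\psi\Big|\to0\quad\text{as }\|\rho\|\to0.\tag{4}
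\end{equation}
Indeed, $\chi_0$ can be approximated in $L^1$ by a bounded function of the updates at finitely many sites. For the translates of such a function, the weighted sum has variance at most $C\|\rho\|^2$.

On $\{W_j>0\}$, we have $Z_j/W_j=\sum_x\rho_{j,x}\psi_{j,x}$ and $Z_{j+1}/W_j=\sum_x\rho_{j,x}\psi'_{j,x}$. By (4), both are close to $\overline\psi>0$ in conditional probability given $\cF_j$ when $\cR_j$ is small. Since $D_j\le\Lambda$, and $D_j=0$ if $W_j=0$, there is $\delta_1>0$ such that
\[
E[D_j\,|\,\cF_j]\le c_3+\Lambda\one\{\cR_j\ge\delta_1\}.
\]
Comparing with (3), we get $\sum_{j<n}P(\cR_j\ge\delta_1)\ge c_3n/\Lambda$. It remains to apply \eqref{persist} at each $\tau=j$. \done

\subsection{Proof of Theorem \ref{T:crit}}\label{s:crit}
By Lemma \ref{L:var}(b), we may assume that $d\ge3$ and $\gamma=2$. The process lives on the subgroup generated by $\{x\,;\,k_x>0\}$. This subgroup is isomorphic to $\zd$, and the identification changes neither $\gamma$ nor $W_t$. So we may also assume that it equals $\zd$. Then $G>0$ everywhere.

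We first construct the system as seen from a marked path. Under a new probability $\hP$, take the following independent Poisson random measures. For $r\ne0$, $\hN^r$ has points $(s,\xi)$ and intensity $ds\,\nu(d\xi)$. The measure $\hN^0$ has points $(s,\xi,x)$, $x\in\zd$, and intensity $\xi_x\,ds\,\nu(d\xi)$. Let $(\widehat\cF_t)$ be their filtration. Let $\zeta^{s,r}_t(\cdot)$, $t\ge s$, start from $\delta_r$ and evolve as follows.
\begin{itemize}
\item Between the points, $d\zeta/dt=-(|k|-1)\zeta$.
\item At a point $(t,\xi)$ of $\hN^{r'}$, $r'\neq0$, the site $r'$ is updated with mark $\xi$.
\item At a point $(t,\xi,x)$ of $\hN^0$, the site $0$ is updated with mark $\xi$, and the resulting configuration $\zeta$ is replaced by $\zeta(x+\cdot)$.
\end{itemize}
We write $\zeta_t=\zeta^{0,0}_t$ and $Y_t=\zeta_t(0)$. The analogue of \eqref{flow} holds, and $|\zeta_t|$ has moments of all orders. Moreover $Y_t>0$ a.s., because $\xi_x>0$ at every point of $\hN^0$.

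\begin{lemma}\label{L:spine}
$a_q(t)=\hE[Y_t^{q-1}]$ for $q>1$ and $t\ge0$.
\end{lemma}
\pf Expanding one factor $\oh_{t,x}$ over paths, we have
\[
a_q(t)=e^{-(|k|-1)t}E\sum_X(\text{weight of }X)\,\oh_{t,X_t}^{\,q-1}.
\]
A path is described by the list $(s_i,\xi^i,x_i)_{i\le n}$ of the times and marks of the updates it meets and of its steps. A list describes a path exactly when these updates are present and no other update lies on its trajectory. By the multivariate Mecke equation \cite[Theorem 4.4]{LP17}, we may sum over $n$ and the steps, integrate against $\prod_ids_i\,\nu(d\xi^i)$, and insert the listed updates into the Poisson configuration.

The absence of other updates on the trajectory has probability $e^{-t}$ and is independent of the updates off the trajectory. The lists are thus integrated against $e^{-|k|t}\prod_i\xi^i_{x_i}\,ds_i\,\nu(d\xi^i)$, which is the law of $\hN^0$ on $[0,t]$. Given the list, the updates at $(s,X_{s-}+r)$, $r\neq0$, have the law of the $\hN^r$. Hence $\oh_{s,X_s+\cdot}$ evolves as $\zeta_s$. \done

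Let $U_t(r,r')=\hE[\zeta^{0,r}_t(r')]$. Averaging the three rules above, we find that $U_t=e^{t\sL}$, where
\[
\sL(r,r')=\begin{cases}k_{r'-r}+k_{r-r'}-2|k|\one\{r'=r\}&\text{if }r\ne0,\\ \sum_xE[K_xK_{x+r'}]-(2|k|-1)\one\{r'=0\}&\text{if }r=0.\end{cases}
\]
Equivalently, with $\overline\beta_r=\sum_x\beta_{x,x+r}$,
\begin{equation}\label{L}
\sL f(r)=2L_Sf(r)+\one\{r=0\}\langle\overline\beta,f\rangle.
\end{equation}
In particular, $\sL G=(\gamma-2)\delta_0=0$. It follows that
\[
V_t=\langle\zeta_t,G\rangle/G(0)
\]
is a positive $\hP$-martingale with $V_0=1$. It also follows that
\[
p_t(r,r')=U_t(r,r')G(r')/G(r)
\]
is the transition function of a Markov chain whose total jump rates $-\sL(r,r)$ are at most $2|k|$. We set $\Gamma_t(r,r')=\int_0^tp_s(r,r')ds$.

\begin{lemma}\label{L:chain}
The chain is irreducible and recurrent. For fixed $r,z\in\zd$,
\[
\lim_{t\to\infty}\frac{\Gamma_t(r,z)}{\Gamma_t(z,z)}=1,\qquad\liminf_{t\to\infty}\frac{\Gamma_t(z,z)}{\sqrt t}>0.
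\]
\end{lemma}
\pf Away from $0$, the chain can make the same jumps as $S$. Two neighbors $x,y$ of $0$ for $S$ are joined through $x+y$ if $y\ne-x$. If $y=-x$, they are joined through a third neighbor, which exists as $d\ge2$. So all sites of $\zd\setminus\{0\}$ communicate, and they lead to $0$. If the chain could not leave $0$, then $E[K_xK_y]=0$ for $x\ne y$. This would give $\sL G(0)=\sigma^2G(0)\ne0$, which is false. The chain is thus irreducible.

By \eqref{L} and Duhamel's formula,
\[
p_t(0,0)=P(S_{2t}=0)+\int_0^tp_s(0,0)\sum_r\overline\beta_rP(S_{2(t-s)}=r)\,ds.
\]
Taking Laplace transforms, we get
\[
(2-\gamma_\alpha)\int_0^\infty e^{-2\alpha t}p_t(0,0)dt=G_\alpha(0),\qquad\alpha>0.
\]
The standard bound $P(S_t=r)\le C(1+t)^{-3/2}$ gives $2-\gamma_\alpha=\langle\overline\beta,G-G_\alpha\rangle\le C\sqrt\alpha$. So the integral is at least $c/\sqrt\alpha$ for $\alpha\le1$. By the strong Markov property, the integral of $p_s(0,0)$ over any interval of length $t$ is at most $\Gamma_t(0,0)$. Choosing $2\alpha=1/t$, we obtain $\Gamma_t(0,0)\ge c\sqrt t$ for $t\ge1$. This proves recurrence. It also proves the second assertion, since $p_{s+2}(z,z)\ge p_1(z,0)p_s(0,0)p_1(0,z)$.

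Finally, let $h(s)$ be the probability that the chain started at $r$ hits $z$ by time $s$. Then
\[
h(s)\big(\Gamma_t(z,z)-s\big)\le\Gamma_t(r,z)\le\Gamma_t(z,z),\qquad s\le t.
\]
Let $t\to\infty$ and then $s\to\infty$. \done

We now run this chain jointly with the Poisson measures. Let $\omega_i$ be their restriction to the time interval $(i-1,i]$. Under a probability $Q$, let $r_0=0$, and let $(\omega_i,r_i)$, given the past, have the law
\[
\hP(d\omega_i)\,\zeta^{i-1,r_{i-1}}_i(r_i)\,G(r_i)/G(r_{i-1}).
\]
Then $(r_i)$ is a Markov chain with transition matrix $p_1$. We also write $Q[\,\cdot\,]$ for the expectation. For $\widehat\cF_n$-measurable $\Psi\ge0$,
\begin{equation}\label{Q}
Q[\Psi;r_n=0]=\hE[\Psi Y_n],\qquad Q[\Psi]=\hE[\Psi V_n].
\end{equation}
Thus $Q$ has density $V_t$ with respect to $\hP$ on $\widehat\cF_t$. The main estimate is that the relative entropy grows faster than any multiple of $\ln t$.
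\begin{lemma}\label{L:ent}
$Q[\ln V_t]=\hE[V_t\ln V_t]\ge c(\ln t)^2$ for all large $t$.
\end{lemma}
{\it Proof of Theorem \ref{T:crit}:} Let $\tau_1<\tau_2<\cdots$ be the positive integers $n$ with $r_n=0$. The last exit decomposition gives $Q(\tau_1>n)\sum_{i\le n}p_i(0,0)\le1$. Since $p_i(0,0)\ge e^{-2|k|}p_s(0,0)$ for $s\in[i-1,i]$, Lemma \ref{L:chain} yields $Q(\tau_1>n)\le Cn^{-1/2}$. By subadditivity and Jensen's inequality,
\begin{equation}
Q[\tau_j^{1/4}]\le Cj,\qquad Q[\ln\tau_j]\le4\ln(Cj).\tag{1}
\end{equation}
Let $\Psi$ be either $1$ or $V_j$. Since $\tau_j\ge j$, \eqref{Q} shows that
\begin{equation}
Q\Big[\frac{\Psi}{\tau_j^2Y_{\tau_j}}\Big]\le\sum_{n\ge j}n^{-2}Q\Big[\frac\Psi{Y_n};r_n=0\Big]=\sum_{n\ge j}n^{-2}\hE[\Psi]\le2.\tag{2}
\end{equation}
Put $y_j(\eps)=Q[Y_{\tau_j}^{-\eps}]$. By (1), (2) with $\Psi=1$, and the Schwarz inequality,
\[
y_j(\eps)\le Q\big[(\tau_j^2Y_{\tau_j})^{-2\eps}\big]^{1/2}Q[\tau_j^{4\eps}]^{1/2}<\infty\quad\text{for }0<\eps\le\tfrac1{16}.
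\]
In particular, the negative part of $\ln Y_{\tau_j}$ is integrable. Next we take $\Psi=V_j$ in (2) and use Jensen's inequality and (1):
\[
Q[\ln Y_{\tau_j}]\ge Q[\ln V_j]-8\ln(Cj)-\ln2.
\]
By Lemma \ref{L:ent}, the right-hand side is positive for some $j$. By monotone convergence, $(y_j(\eps)-1)/\eps\to-Q[\ln Y_{\tau_j}]$ as $\eps\searrow0$. So we can fix $j$ and $\eps\in(0,\frac1{16}]$ with $y_j(\eps)<1$.

Now $Y_{\tau_{i+j}}\ge Y_{\tau_i}\zeta^{\tau_i,0}_{\tau_{i+j}}(0)$. Under $Q$, the last factor is independent of $Y_{\tau_i}$ and has the law of $Y_{\tau_j}$. Therefore $y_{i+j}(\eps)\le y_i(\eps)y_j(\eps)$ for all $i$, and $\sum_iy_i(\eps)<\infty$. Let $q=2-\eps$. By Lemma \ref{L:spine} and \eqref{Q},
\[
\sum_{n\ge1}a_q(n)=\sum_{n\ge1}Q[Y_n^{-\eps};r_n=0]=\sum_{i\ge1}y_i(\eps)<\infty.
\]
Considering the event that the origin is not updated, we see that $a_q\ge c$ on $[0,1]$. So \eqref{mult} gives $a_q(s)\le Ca_q(\lceil s\rceil)$, and hence $\int_0^\infty a_q(s)ds<\infty$.

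Finally, $(w+u)^q\le w^q+qw^{q-1}u+C|u|^q$ whenever $w\ge0$ and $w+u\ge0$. An update at $z$ with mark $\xi$ changes the martingale $W$ by $(|\xi|-1)\oh_{s-,z}$. Thus It\^o's formula gives
\[
E[W_t^q]\le1+CE\big[\,||K|-1|^q\big]\int_0^\infty a_q(s)ds<\infty,
\]
uniformly in $t$. \done

\subsection{Proof of Lemma \ref{L:ent}}\label{s:ent}
We use only the updates at one site $z\ne0$. For $r\in\zd$, let
\[
\varphi_r(\xi)=\sum_y(\xi-\delta_0)_yG(r+y)/G(0).
\]
There is $z\ne0$ with $\mu:=E[\varphi_z(K)^2]>0$. Otherwise, $r\mapsto\varphi_r(K)$ is a.s.\ supported at the origin, so that its image under $L_S$ has sum zero. But $L_SG=-\delta_0$ shows that this sum is $(1-|K|)/G(0)$, which contradicts \eqref{nondeg}.

We fix such a $z$, write $\varphi=\varphi_z$, and set
\[
\pi_t=\frac{\zeta_t(z)}{V_t}\in\Big[0,\frac{G(0)}{G(z)}\Big],\qquad I(T)=\int_0^TQ[\pi_t^2]dt.
\]
A point $(t,\xi)$ of $\hN^z$ multiplies $V$ by $1+\pi_{t-}\varphi(\xi)$. The function $\Phi(u)=(1+u)\ln(1+u)-u$ is non-negative, and it is at least $cu^2$ on any bounded part of $[-1,\infty)$. We apply It\^o's formula to $V\ln V$, localize, and keep only the contribution of $\hN^z$ to the compensator. This gives
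\begin{equation}
\hE[V_T\ln V_T]\ge\int_0^T\hE\Big[V_t\int\Phi(\pi_t\varphi(\xi))\nu(d\xi)\Big]dt\ge cI(T).\tag{1}
\end{equation}

To bound $I$ from below, we test $\pi_t$ against a linear functional of $\hN^z$. Let
\[
M_t=\int_{s\le t}\varphi(\xi)\big(\hN^z(ds\,d\xi)-ds\,\nu(d\xi)\big).
\]
For large $T$, define $T'=T^2+T$ and
\[
f(s)=\frac{\one\{s\le T^2\}}{\sqrt{T+s}},\qquad g(s)=\frac{\one\{s\le T\}}{\sqrt{1+s}},\qquad F_t=\int_0^tf(s)g(t-s)dM_s.
\]
We will prove that, with constants independent of $T$,
\begin{align}
\int_0^{T'}Q[F_t^2]dt&\le C(\ln T)^2+CI(T'),\tag{2}\\
\int_0^{T'}Q[F_t\pi_t]dt&\ge c(\ln T)^2.\tag{3}
\end{align}
By the Schwarz inequality, these imply $c(\ln T)^4\le I(T')\big((\ln T)^2+I(T')\big)$. Hence $I(T')\ge c(\ln T)^2$, and the lemma follows from (1).

\medskip\noindent{\it Proof of (2):} By Girsanov's theorem, $\hN^z$ has compensator $(1+\pi_{s-}\varphi(\xi))\,ds\,\nu(d\xi)$ under $Q$. Thus $M_t=M'_t+\mu\int_0^t\pi_sds$, where $M'$ is a $Q$-martingale with $d\langle M'\rangle_s\le C\,ds$. We use the It\^o isometry for $M'$ and Young's convolution inequality for the drift:
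\[
\int_0^{T'}Q[F_t^2]dt\le C\int_0^\infty f^2\,ds\int_0^\infty g^2\,ds+C\Big(\int_0^\infty g\,ds\Big)^2\Big(\sup_sf(s)^2\Big)I(T').
\]
Here $\int f^2=\int g^2=\ln(1+T)$, $\int g\le2\sqrt{1+T}$ and $\sup f^2=1/T$. This proves (2).

\medskip\noindent{\it Proof of (3):} We have $Q[F_t\pi_t]=\hE[F_t\zeta_t(z)]$. For fixed $t$, the process $s\mapsto\sum_r\zeta_s(r)U_{t-s}(r,z)$ is a square integrable $\hP$-martingale on $[0,t]$, with terminal value $\zeta_t(z)$. Its jump at a point $(s,\xi)$ of $\hN^z$ is
\[
\zeta_{s-}(z)\sum_y(\xi-\delta_0)_yU_{t-s}(z+y,z).
\]
Put $\kappa_y=E[\varphi(K)(K-\delta_0)_y]$ and $D(s)=\sum_y\kappa_yU_s(z+y,z)$. Computing the covariation with $M$, we find
\[
\hE[F_t\zeta_t(z)]=\int_0^tf(s)U_s(0,z)\,g(t-s)D(t-s)\,ds.
\]
This is a convolution supported in $[0,T']$, and so
\begin{equation}
\int_0^{T'}Q[F_t\pi_t]dt=\int_0^{T^2}\frac{U_s(0,z)}{\sqrt{T+s}}ds\ \int_0^T\frac{D(s)}{\sqrt{1+s}}ds.\tag{4}
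\end{equation}
The vector $\kappa$ has finite support, and $\sum_y\kappa_yG(z+y)=\mu G(0)$. By Lemma \ref{L:chain}, as $t\to\infty$,
\[
\int_0^tU_s(0,z)ds\sim\frac{G(0)}{G(z)}\Gamma_t(z,z),\qquad
\int_0^tD(s)ds=\sum_y\kappa_y\frac{G(z+y)}{G(z)}\Gamma_t(z+y,z)\sim\mu\frac{G(0)}{G(z)}\Gamma_t(z,z).
\]
Both integrals are therefore at least $c\sqrt t$ for $t\ge t_0$, with $t_0$ independent of $T$. We integrate by parts in (4). The boundary terms are non-negative for large $T$, so the two factors are at least
\[
c\int_T^{T^2}\frac{\sqrt t\,dt}{(T+t)^{3/2}}\qquad\text{and}\qquad c\int_{t_0}^T\frac{\sqrt t\,dt}{(1+t)^{3/2}}-C,
\]
respectively. Each exceeds $c\ln T$ for large $T$. This proves (3). \done

\subsection{Proof of Corollary \ref{C:bcpp}}
a): By Lemma \ref{L:finite} and \eqref{fs}, growth is slow if and only if $a_{1/2}(t)<1$ for some integer $t\ge1$. So it suffices to show that $a_{1/2}(t)$ is continuous in $\nu$. Given a weakly convergent sequence of laws, use the same clocks for all of them, and couple the marks so that they converge a.s. There are finitely many paths of duration $t$, so $\sum_x\oh_{t,x}^{1/2}$ converges a.s. It is bounded by $e^{t/2}\sum_Xb_K^{n(X)/2}$, which is integrable by \eqref{count}. Continuity follows by dominated convergence.

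\medskip\noindent b): We first show that regular growth is preserved when $\lambda$ increases, by the coupling used for oriented percolation in \cite{La12}. After a linear time change, each mark $\delta_0+\delta_y$ occurs at rate $1$, and the mark $0$ at rate $1/\lambda$. For $\lambda'<\lambda$, the process with parameter $\lambda'$ is obtained by adding independent updates with mark $0$ at rate $1/\lambda'-1/\lambda$. Every trajectory of duration $t$ avoids the added updates with the same probability. Hence the martingale for $\lambda$ is the conditional expectation of the martingale for $\lambda'$, given the original updates. Uniform integrability therefore passes from $\lambda'$ to $\lambda$.

For BCPP, $\beta$ is diagonal with trace one, so that
\[
\gamma=G(0)=\frac{2d\lambda+1}{2d\lambda(1-\pi_d)}.
\]
By Theorem \ref{T:crit}, growth is regular at $\lambda=1/(2d(1-2\pi_d))$. On the other hand, the contact process on $\zd$ dies out a.s.\ at $\lambda=\lambda_c$ \cite{BG90}, so growth is slow there. By (a), the set of parameters with regular growth is closed. It is therefore an interval $[\lambda_*,\infty)$, with $\lambda_*$ in the stated range. The last assertion follows from Theorems \ref{T:exp} and \ref{T:loc}(b). \done

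\end{document}
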